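# Multi-Scale Blockwise Variance Reduction with Optimal Sample Complexity for Non-Smooth Weakly Convex Compositional Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study non-smooth, non-convex finite-sum coupled compositional optimization (FCCO), in which $m$ inner expectations are passed through non-smooth outer functions. When the inner functions are non-smooth as well, the best known bound for finding a nearly $\epsilon$-stationary point is $O(m\epsilon^{-6})$ samples. We ask for an algorithm that (a) has the optimal order in $\epsilon$, (b) needs neither smoothness nor a regularity condition, and (c) touches one block per iteration, with a number of subgradient samples that does not grow with $m$. We obtain all three by updating blockwise variance-reduced estimators lazily on a hierarchy of time scales. The method uses $O(\epsilon^{-4})$ subgradient samples and $O(\min\{m,\epsilon^{-3}\}\epsilon^{-5})$ function-value samples. We also prove that every randomized algorithm needs $\Omega(\min\{m,\epsilon^{-2}\}\epsilon^{-5})$ samples, even for convex outer and smooth inner functions. The sample complexity is therefore $\Theta(m\epsilon^{-5})$ for all $m\le\epsilon^{-2}$, with no logarithmic gap.

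## 1 Introduction

We study the following problem with $m$ coupled blocks:

$$\min_{x\in\mathbb R^d}F(x)=\frac1m\sum_{i=1}^m f_i(g_i(x)),\qquad g_i(x)=\mathbb E_\xi[g_i(x;\xi)]\in\mathbb R^p. \tag{1}$$

The outer functions $f_i$ are known, Lipschitz and weakly convex. The inner functions $g_i$ are available only through samples. Neither needs to be differentiable. We call (1) **non-smooth FCCO**.

It covers two-way partial AUC maximization (Hu et al., 2023b), group distributionally robust learning with the conditional value at risk, and exact penalties for expectation constraints (Liu & Xu, 2025; Yang et al., 2025). For $m=1$ it contains the model problem of stochastic prox-linear methods.

Hu et al. (2023b) analyzed (1) in this generality. Their method SONX finds a nearly $\epsilon$-stationary point with $O(m\epsilon^{-6})$ samples. Three issues remain.

(i) The rate is a factor $\epsilon^{-2}$ slower than that of the stochastic subgradient method without composition, and no lower bound explains the loss.

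(ii) The known $\epsilon^{-5}$ rates need smooth inner functions (Tran-Dinh et al., 2020; Zhang & Xiao, 2022), or concern a smoothed objective and need a regularity condition to return to $F$ (Chen et al., 2025).

(iii) SONX spends $O(m\epsilon^{-6})$ subgradient samples, although the difficulty lies in estimating function values.

We aim for an algorithm that (a) has the optimal order in $\epsilon$, (b) works under the assumptions of SONX, and (c) touches one block per iteration and uses $O(\epsilon^{-4})$ subgradient samples for every $m$.

Our starting point is the design of Hu et al. (2023a) for smooth multi-block bilevel optimization. They keep a variance-reduced estimator for each block, correct it by evaluating one sample at two iterates, and postpone the work on a block until it is sampled. They bound the estimation error by the movement of the iterates, and pay for that movement with the decrease of the objective.

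The last step fails for (1), because a subgradient step stays long even near a stationary point. We show that it can be recovered over *windows* of iterations. Most subgradient steps cancel, and the net movement over a window of any length is paid for by a Moreau envelope whose parameter matches that length. We therefore correct the estimators over dyadic windows.

Our contributions are as follows.

- We propose a multi-scale blockwise variance-reduced method (MBVR). It lowers the sample complexity of (1) from $O(m\epsilon^{-6})$ to $O(m\epsilon^{-5})$.
- We prove a matching lower bound for all $m\le\epsilon^{-2}$. It also shows that the $\epsilon^{-5}$ rate of stochastic prox-linear methods is optimal.
- For the outer-smoothed objective of Chen et al. (2025), we lower the exponent from five to four under the same assumptions as our main theorem.

**Table 1.** Sample complexity for finding a nearly $\epsilon$-stationary point. WC means weakly convex. Rows marked † concern the objective with outer functions smoothed at scale $\epsilon$.

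| Method | Outer / inner | Value samples | Subgradient samples |
|---|---|---|---|
| Prox-linear, $m=1$ (Zhang & Xiao, 2022) | convex / smooth | $O(\epsilon^{-5})$ | $O(\epsilon^{-3})$ |
| SONX (Hu et al., 2023b) | WC / WC | $O(m\epsilon^{-6})$ | $O(m\epsilon^{-6})$ |
| MBVR (Theorem 5.4) | WC / WC | $O(\min\{m,\epsilon^{-3}\}\epsilon^{-5})$ | $O(\epsilon^{-4})$ |
| Lower bound (Theorem 7.1) | convex / smooth | $\Omega(\min\{m,\epsilon^{-2}\}\epsilon^{-5})$ in total | |
| Chen et al. (2025)† | convex / WC | $O(m\epsilon^{-5})$ | $O(m\epsilon^{-5})$ |
| MBVR (Theorem 6.1)† | convex / WC | $O((m+\log\frac1\epsilon)\epsilon^{-4})$ | $O(\epsilon^{-4})$ |

## 2 Related Work

**Smooth multi-block problems.** Jiang et al. (2022) introduced the multi-block-single-probe variance-reduced (MSVR) estimator and obtained $O(m\epsilon^{-3})$ samples for smooth FCCO; see also Jiang et al. (2026). Hu et al. (2023a) extended this rate to multi-block bilevel problems and described the lazy treatment of unsampled blocks. These analyses need a smooth objective.

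**Non-smooth compositional problems.** Davis & Drusvyatskiy (2019) used the Moreau envelope to prove an $O(\epsilon^{-4})$ rate for weakly convex functions with unbiased subgradients. We build on their analysis. With a composition, plain mini-batching costs $O(\epsilon^{-8})$ samples (Hu et al., 2020), and SONX combines the Moreau analysis with MSVR to reach $O(m\epsilon^{-6})$. The exponent six also appears for weakly convex expectation constraints (Liu & Xu, 2025; Yang et al., 2025). Tran-Dinh et al. (2020) and Zhang & Xiao (2022) reach exponent five by solving prox-linear subproblems, which requires smooth inner maps.

**Multi-scale estimators.** Recursive correction by differences comes from SARAH and SPIDER (Nguyen et al., 2017; Fang et al., 2018). The dyadic tree is also an existing device. It is used for private counting (Dwork et al., 2010) and for private SPIDER (Arora et al., 2023). Related hierarchies appear in nested variance reduction (Zhou et al., 2018) and matrix-vector maintenance (Carmon et al., 2024). Our addition is the movement bound for non-smooth weakly convex problems that makes the tree inexpensive.

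**Lower bounds.** Arjevani et al. (2023) proved the bounds $\epsilon^{-4}$ and $\epsilon^{-3}$ for smooth stochastic optimization. We use the chain principle of Woodworth & Srebro (2016) and Carmon et al. (2020), with a different construction. We know of no earlier lower bound above $\epsilon^{-4}$ for (1) with an oracle that returns individual inner samples.

## 3 Preliminaries

**Notations.** We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a linear map. A function $\varphi$ is $\rho$-weakly convex if $\varphi+\frac\rho2\|\cdot\|^2$ is convex. In that case $v\in\partial\varphi(x)$ means

$$\varphi(z)\ge\varphi(x)+\langle v,z-x\rangle-\tfrac\rho2\|z-x\|^2\quad\text{for all }z.$$

A *value sample* is one evaluation of $g_i(x;\xi)$. The same $\xi$ may be used at two points, which counts twice. A *subgradient sample* is a random matrix $\partial g_i(x;\zeta)\in\mathbb R^{p\times d}$, whose mean we denote by $\partial g_i(x)$.

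For $\rho$-weakly convex $F$ and $\lambda\ge2\rho>0$, define

$$M_\lambda(x)=\min_z\big\{F(z)+\tfrac\lambda2\|z-x\|^2\big\},$$

and let $\hat x$ be the minimizer. The following fact is standard (Davis & Drusvyatskiy, 2019).

**Proposition 3.1.** *The function $M_\lambda$ is differentiable, and $\nabla M_\lambda(x)=\lambda(x-\hat x)\in\partial F(\hat x)$.*

We call $x$ *nearly $\epsilon$-stationary* if $\|\nabla M_{2\rho}(x)\|\le\epsilon$. Such a point is within $\epsilon/(2\rho)$ of a point with a subgradient of norm at most $\epsilon$.

**MSVR estimator.** For a sampled block, MSVR sets

$$h_{i,t}=(1-\alpha)h_{i,t-1}+\alpha g_i(x_t;\xi)+\beta\big(g_i(x_t;\xi)-g_i(x_{t-1};\xi)\big),$$

where $\beta$ is of order $m$ if one block is sampled. With steps of length $\eta$, its mean-square error bound has order $\alpha+m^2\eta^2/\alpha$, which is at best $m\eta$. A non-smooth outer function requires a mean-square error of order $\epsilon^4$. This forces $\eta\approx\epsilon^4/m$ and leads to $m\epsilon^{-6}$ iterations.

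## 4 Algorithm

We keep the larger step size $\eta\approx\epsilon^2$ of the ordinary subgradient method and change the estimator.

**Time scales.** Fix an integer $J\ge0$. The *level* $\ell(b)$ of an integer $b\ge0$ is the largest $j\le J$ such that $2^j$ divides $b$. If $\ell(b)<J$, the *parent* of $b$ is $b^-=b-2^{\ell(b)}$, which has a strictly higher level. Indices of level $J$ have no parent.

Given an accuracy $\delta$, put

$$\delta_j^2=\frac{\delta^2}{2(J-j+1)^2},\qquad\text{so that}\qquad\sum_{j=0}^J\delta_j^2\le\delta^2. \tag{2}$$

**Updates for the inner estimators.** We estimate $g_i(x_b)$ with fresh samples $\xi_1,\dots,\xi_{N_b}$ by

$$h_{i,b}=\begin{cases}\dfrac1{N_b}\displaystyle\sum_{r=1}^{N_b}g_i(x_b;\xi_r),&\ell(b)=J,\\[3mm] h_{i,b^-}+\dfrac1{N_b}\displaystyle\sum_{r=1}^{N_b}\big(g_i(x_b;\xi_r)-g_i(x_{b^-};\xi_r)\big),&\ell(b)<J.\end{cases} \tag{3}$$

The batch size is $N_b=1+\lfloor V_b/\delta_{\ell(b)}^2\rfloor$. Here $V_b=\sigma^2$ in the first case and $V_b=C_g^2\|x_b-x_{b^-}\|^2$ in the second, with $\sigma$ and $C_g$ from Assumption 5.3.

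**Lazy updates.** An estimator is computed only when the sampled block needs it, and is then stored. Index $b$ is needed only during iterations $t\in[b,b+2^{\ell(b)})$. So $h_{i,b}$ is computed for at most $\min\{m,2^{\ell(b)}\}$ blocks. At most $J+1$ indices are in use at any time, which requires $O((mp+d)(J+1))$ memory.

> **Algorithm 1: Multi-Scale Blockwise Variance-Reduced Method (MBVR)**
>
> 1. Input: $x_0,\eta,T,J,\delta$.
> 2. For $t=0,\dots,T-1$:
>    - Draw $i_t$ uniformly from $\{1,\dots,m\}$, and draw $\zeta_t$.
>    - For each $b$ among $t$ and its ancestors, oldest first, compute $h_{i_t,b}$ by (3) unless it is stored.
>    - Select $y_t\in\partial f_{i_t}(h_{i_t,t})$.
>    - Set $x_{t+1}=x_t-\eta\,\partial g_{i_t}(x_t;\zeta_t)^\top y_t$.
> 3. Return $x_{\tilde t}$, with $\tilde t$ uniform on $\{0,\dots,T-1\}$.

**Comparison with SONX.** The update of $x$ has the same form in both methods. In SONX, the noise from every correction accumulates throughout the memory of the estimator. In (3), an estimator contains at most one noise term per level. The cost of a correction depends on the net displacement over its window, which can be far smaller than the length of the path.

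## 5 Convergence Analysis of MBVR

The following assumptions hold for every $i$.

**Assumption 5.1.** $f_i$ is $C_f$-Lipschitz and $\rho_f$-weakly convex, and $F(x_0)-\inf F\le\Delta$.

**Assumption 5.2.** For all $x,z,u$ and all $y\in\partial f_i(u)$,

$$\big\langle y,\;g_i(z)-g_i(x)-\partial g_i(x)(z-x)\big\rangle\ge-\tfrac{\rho_g}2\|z-x\|^2.$$

**Assumption 5.3.** For all $x,z$,

- $\mathbb E\|g_i(x;\xi)-g_i(x)\|^2\le\sigma^2$;
- $\mathbb E\|g_i(x;\xi)-g_i(z;\xi)\|^2\le C_g^2\|x-z\|^2$;
- $\mathbb E\|\partial g_i(x;\zeta)\|^2\le C_g^2$.

Assumption 5.2 covers both settings in the literature.

- In the setting of SONX, $f_i$ is coordinatewise nondecreasing, each coordinate of $g_i$ is $\rho'$-weakly convex, and the rows of $\partial g_i$ are subgradients. Then $\rho_g=\sqrt p\,C_f\rho'$ works.
- In the prox-linear setting, $g_i$ has an $L$-Lipschitz Jacobian $\partial g_i$. Then $\rho_g=C_fL$ works.

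Put $G=C_fC_g$ and fix a positive $\rho\ge\rho_g+2\rho_fC_g^2$. Lemma A.2 shows that $F$ is $\rho$-weakly convex. In the main text, $O(\cdot)$ hides the constants in these assumptions, but not $m$.

**Theorem 5.4.** *Under Assumptions 5.1–5.3, take $\eta=\Theta(\epsilon^2)$, $T=\Theta(\epsilon^{-4})$, $\delta=\Theta(\epsilon^2)$ and $2^J=O(\epsilon^{-3})$ as specified in Appendix A. Then Algorithm 1 gives*

$$\mathbb E\|\nabla M_{2\rho}(x_{\tilde t})\|^2\le\epsilon^2.$$

*It uses $O(\epsilon^{-4})$ subgradient samples and, in expectation, $O(\min\{m,\epsilon^{-3}\}\epsilon^{-5})$ value samples.*

**Remark.** All samples of one iteration can be drawn in parallel. With $B$ samples per round, the expected number of rounds is $O(\epsilon^{-4}+m\epsilon^{-5}/B)$, so the speedup is linear up to $B\approx m/\epsilon$.

To obtain a worst-case sample bound, run the method with $\epsilon/2$ and stop it at four times the bound on its expected cost. By Markov's inequality, it returns a nearly $\epsilon$-stationary point with probability at least $1/2$.

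## 6 Faster Convergence for Smooth Outer Functions

If $f_i$ is smooth, the error of an inner estimator enters the analysis quadratically, and a larger $\delta$ suffices. The inner functions may remain non-smooth.

**Theorem 6.1.** *Suppose in addition that each $\nabla f_i$ is $L_f$-Lipschitz, with $L_f\ge1$. Take $\delta^2=\epsilon^2/(8\rho(L_f+2\rho_f))$ and keep the other parameters. Then the stationarity guarantee of Theorem 5.4 holds with $O(\epsilon^{-4})$ subgradient samples and*

$$O\big(\epsilon^{-4}\log(1/\epsilon)+mL_f\epsilon^{-3}\big)$$

*expected value samples. The hidden constant does not depend on $L_f$.*

**Remark.** Let $f_i$ be convex, and replace it by $\min_v\{f_i(v)+\|\cdot-v\|^2/(2\epsilon)\}$. This function is convex, $C_f$-Lipschitz and $\epsilon^{-1}$-smooth, and each of its gradients is a subgradient of $f_i$. The assumptions therefore persist, with $\Delta$ increased by at most $\epsilon C_f^2/2$. Theorem 6.1 then gives the last row of Table 1. Some results of Chen et al. (2025) do not use the mean-square Lipschitz condition in Assumption 5.3, and our comparison is under that condition.

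## 7 Lower Bound

We allow the algorithm a stronger oracle. Each $g_i$ is an average of $n$ maps $g_{i1},\dots,g_{in}$. A query is any triple $(i,j,x)$, and the answer is the value and Jacobian of $g_{ij}$ at $x$. This oracle simulates the sampling oracle, even with unlimited reuse of samples. The outer functions are known, and computation is free.

**Theorem 7.1.** *There is an absolute constant $c>0$ with the following property. Let $m\ge1$ and $0<\epsilon\le c$. For every randomized algorithm making at most*

$$c\min\{m,\epsilon^{-2}\}\,\epsilon^{-5}$$

*queries, there is an instance of (1) such that:*

1. *all $f_i$ equal one fixed convex function, and every $g_{ij}$ is $1$-Lipschitz with a $1$-Lipschitz Jacobian;*
2. *Assumptions 5.1–5.3 hold with $C_f=C_g=\sigma=\Delta=\rho_g=1$ and $\rho_f=0$;*
3. *with probability at least $0.9$, the output $x$ satisfies $\operatorname{dist}(0,\partial F(z))>\epsilon$ for every $z$ with $\|z-x\|\le1$.*

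By Proposition 3.1 with $\rho=1$, such an output is not nearly $\epsilon$-stationary. Thus **the sample complexity of (1) is $\Theta(m\epsilon^{-5})$ whenever $m\le\epsilon^{-2}$.**

**Remark.** The instance has about $1/\epsilon$ stages. Each stage hides a direction made of $mn$ signs, where $n\approx\epsilon^{-4}$. One sample reveals one sign. Together, the signs move the kink of each outer function by about $\epsilon^2$, which pushes the iterate a distance $\epsilon$ in the hidden direction. A gentle slope then carries it a unit distance and switches on the signs of the next stage.

## 8 Conclusions

We have determined the sample complexity of non-smooth weakly convex FCCO, up to constants, for $m\le\epsilon^{-2}$. This includes every fixed number of blocks as $\epsilon\to0$. Two cases remain open. For $m>\epsilon^{-2}$, our bounds differ by a factor of up to $\epsilon^{-1}$. Also, the hard instance has high-dimensional inner maps, so scalar inner maps may admit a faster rate.

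## Appendix A: Convergence Analysis of MBVR

Let $\omega(e)=2C_fe+\rho_fe^2$. If every $\nabla f_i$ is $L_f$-Lipschitz, we may instead use $\omega(e)=(L_f/2+\rho_f)e^2$. The next statement contains Theorems 5.4 and 6.1.

**Theorem A.1.** *Let Assumptions 5.1–5.3 hold, with $0<\epsilon\le G$ and $\epsilon^4\le32\rho G^2\Delta$. Set*

$$\eta=\frac{\epsilon^2}{8\rho G^2},\qquad T=\Big\lceil\frac{4\Delta}{\eta\epsilon^2}\Big\rceil.$$

*Let $J\ge0$ be the least integer with $2^J\ge\sigma/(C_g\eta\epsilon)$, and choose $\delta>0$ with $\omega(\delta)\le\epsilon^2/(16\rho)$.*

*Then $\mathbb E\|\nabla M_{2\rho}(x_{\tilde t})\|^2\le\epsilon^2$. The algorithm uses $T$ subgradient samples, and its expected number of value samples is at most an absolute constant times*

$$T(J+1)+\frac{\min\{m,2^J\}}{\delta^2}\Big(\frac{C_g\sigma\Delta}{\epsilon}+\frac{C_g^2\Delta J^3}{\rho}+\sigma^2\Big). \tag{4}$$

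For the analysis, assign an independent sequence of samples to every pair $(i,b)$ in advance. Define $h_{i,b}$ by (3) for all pairs, whether or not the algorithm computes it. This does not change the iterates. Fix measurable selections of the subgradients of the $f_i$.

Let $\mathcal F_t$ be generated by $(i_s,\zeta_s)_{s<t}$ and the sample sequences with $b\le t$. Then $x_t$ and all $h_{i,t}$ are $\mathcal F_t$-measurable, and $(i_t,\zeta_t)$ is independent of $\mathcal F_t$.

We use four lemmas, which are proved in Appendix C.

**Lemma A.2.** *For all $x,z,u$ and $y\in\partial f_i(u)$,*

$$f_i(g_i(z))\ge f_i(g_i(x))+\langle\partial g_i(x)^\top y,z-x\rangle-\tfrac\rho2\|z-x\|^2-\omega(\|u-g_i(x)\|).$$

*In particular, $F$ is $\rho$-weakly convex.*

**Lemma A.3.** *For all $i$ and $t$, $\mathbb E\|h_{i,t}-g_i(x_t)\|^2\le\delta^2$.*

**Lemma A.4.** *Let $\lambda\ge2\rho$ and $\nu=2\eta^2G^2$. Let $\hat x_t$ be the minimizer defining $M_\lambda(x_t)$, and put $D_t=\mathbb E\|x_t-\hat x_t\|^2$. Then*

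$$\sum_{t<T}D_t\le\frac{2\Delta}{\eta\lambda^2}+\frac{T\nu}{\eta\lambda}. \tag{5}$$

*Moreover, for $t\le s<T$,*

$$\mathbb E\|x_{s+1}-\hat x_t\|^2\le(1+2\eta\lambda)\,\mathbb E\|x_s-\hat x_t\|^2+\eta\lambda D_t+\nu. \tag{6}$$

The last lemma is the movement bound. It follows by applying Lemma A.4 to the same trajectory with a different $\lambda$ for each window length.

**Lemma A.5.** *For every power of two $k$,*

$$R_k:=\sum_{l=0}^{\lfloor T/k\rfloor-1}\mathbb E\|x_{(l+1)k}-x_{lk}\|^2\le540\,T\eta^2(G^2+k\epsilon^2).$$

### A.1 Proof of Theorem A.1

Apply (5) with $\lambda=2\rho$. By Proposition 3.1,

$$\frac1T\sum_{t<T}\mathbb E\|\nabla M_{2\rho}(x_t)\|^2\le\frac{2\Delta}{\eta T}+4\rho\eta G^2\le\epsilon^2.$$

It remains to count value samples. The condition on $\epsilon$ gives $T\eta\le8\Delta/\epsilon^2$.

Consider a level $j<J$. It has at most $T/2^j$ indices $b<T$, and each interval $[b^-,b]$ is one of the windows in $R_{2^j}$. Each index is evaluated for at most $\min\{m,2^j\}$ blocks, at a cost of $2N_b$ per block. The expected cost of this level is therefore at most

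$$2T+2\min\{m,2^j\}\,C_g^2R_{2^j}/\delta_j^2.$$

We have $\sum_{j<J}(J-j+1)^2=O(J^3)$ and $\sum_{j<J}(J-j+1)^22^j=O(2^J)$. By (2) and Lemma A.5, all levels below $J$ together cost

$$O\Big(TJ+\frac{\min\{m,2^J\}}{\delta^2}\,C_g^2T\eta^2\big(J^3G^2+2^J\epsilon^2\big)\Big).$$

These levels exist only if $J\ge1$, in which case $2^J<2\sigma/(C_g\eta\epsilon)$. Since also $T\eta^2G^2\le\Delta/\rho$, this cost is within (4).

Level $J$ has at most $T/2^J+1$ indices. Each is evaluated for at most $\min\{m,2^J,T\}$ blocks, at a cost of at most $1+2\sigma^2/\delta^2$ per block. Because

$$\sigma^2T/2^J\le C_g\sigma T\eta\epsilon\le8C_g\sigma\Delta/\epsilon,$$

this cost is also within (4). ∎

### A.2 Proof of Theorems 5.4 and 6.1

For Theorem 5.4, take $\delta=\epsilon^2/(64\rho C_f)$. Then $2C_f\delta=\epsilon^2/(32\rho)$. The inequalities $\rho_f\le\rho/(2C_g^2)$ and $\epsilon\le G$ give $\rho_f\delta^2\le\epsilon^2/(32\rho)$, so Theorem A.1 applies.

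Here $2^J=O(\epsilon^{-3})$ and $J=O(\log(1/\epsilon))$. The leading term of (4) has order

$$\min\{m,2^J\}\,\frac{\rho^2C_f^2C_g\sigma\Delta}{\epsilon^5},$$

and the other terms are $O(\min\{m,2^J\}\epsilon^{-4}\log^3(1/\epsilon))$. This proves Theorem 5.4.

The choice of $\delta$ in Theorem 6.1 gives $(L_f/2+\rho_f)\delta^2=\epsilon^2/(16\rho)$. Substituting it into (4) proves that theorem. ∎

## Appendix B: Analysis of the Lower Bound

Let $n$ be larger than a suitable absolute constant, and put

$$\gamma=n^{-1/4},\qquad K=\lfloor1/\gamma\rfloor,\qquad\kappa=\sqrt m\,\gamma.$$

Assume for now that $m\le\gamma^{-2}$, so that $\kappa\le1$.

The variable is $x=(x^1,\dots,x^K)$, with $x^k\in\mathbb R^{mn}$. We split a vector $y\in\mathbb R^{mn}$ into blocks $y_1,\dots,y_m\in\mathbb R^n$. Draw $s^1,\dots,s^K\in\{\pm1\}^{mn}$ independently and uniformly, and let $\bar s^k=s^k/\sqrt{mn}$.

**Building blocks.** Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$, and $0\le\theta'\le2$. Define

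$$w_k(y)=\langle\bar s^k,y\rangle-\tfrac12\sqrt{\|y\|^2+\gamma^2},$$

$$\Phi(w)=\int_0^w\theta(8v/\gamma)\,\theta(3-v)\,dv,\qquad\Pi(y)=\theta(2-\|y\|)\,y.$$

Let $H$ be the Huber function with $H(0)=0$ and $\nabla H(y)=\min\{1,9\gamma/\|y\|\}\,y$. Direct differentiation gives the following facts.

- $w_k$ is concave and $\frac32$-Lipschitz. It satisfies $\langle\nabla w_k,\bar s^k\rangle\ge\frac12$ and $\|\nabla^2w_k(y)\|\le\frac12(\|y\|^2+\gamma^2)^{-1/2}$.
- $\Phi=0$ on $(-\infty,0]$ and $\Phi'=1$ on $[\gamma/8,2]$. Also $0\le\Phi\le3$, $0\le\Phi'\le1$ and $|\Phi''|=O(1/\gamma)$.
- $\Pi$ is the identity on the unit ball, has norm at most $2$, and is $5$-Lipschitz. Its second derivative is bounded by an absolute constant.
- $H\ge0$, $\|\nabla H\|\le9\gamma$, and $\nabla H$ is $1$-Lipschitz.

**Switches.** Put $\alpha_0=\pi/2$ and $\alpha_k=\frac\pi2\theta(w_k(x^k)-1)$ for $k\ge1$. Define

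$$a_k(x)=\sin\alpha_{k-1}\prod_{l=k}^{K-1}\cos\alpha_l,\qquad k=1,\dots,K.$$

These are spherical coordinates, so $a=(a_1,\dots,a_K)$ is a unit vector. This normalization keeps the total noise bounded.

**The instance.** With $e_j$ the $j$th coordinate vector of $\mathbb R^n$, let

$$P(x)=\sum_{k=1}^K\big[H(x^k)-60\gamma\,\Phi(w_k(x^k))\big],$$

$$g_{ij}(x)=\Big(P(x),\ \big(a_k(x)\,[\kappa\Pi(x^k)_i-s^k_{ij}e_j]\big)_{k=1}^K\Big),\qquad f(u_0,u)=u_0+\|u\|.$$

Set $f_i=f$, $g_i=\frac1n\sum_jg_{ij}$ and $x_0=0$. Since $s_i^k/n=\kappa\gamma\bar s_i^k$, the objective is

$$F(x)=P(x)+\frac{\gamma}{\sqrt m}\sum_{i=1}^m\Big\|\big(a_k(x)\,[\Pi(x^k)-\gamma\bar s^k]_i\big)_{k=1}^K\Big\|. \tag{7}$$

The next three lemmas are proved in Appendix C.

**Lemma B.1.** *There is an absolute constant $C_0\ge1$ such that every $g_{ij}$ and its Jacobian are $C_0$-Lipschitz, $\|g_{ij}-g_i\|\le C_0$ everywhere, and $F(0)-\inf F\le C_0$.*

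**Lemma B.2.** *If $w_K(x^K)<2$, then $\operatorname{dist}(0,\partial F(x))\ge\gamma/9$.*

**Lemma B.3.** *Let $q=\lfloor mn/16\rfloor$. An algorithm making fewer than $qK$ queries returns a point with $w_K(x^K)<0$ with probability at least $0.9$, over the signs and its own randomness.*

### B.1 Proof of Theorem 7.1

Take $n=\lfloor(37C_0\epsilon)^{-4}\rfloor$. For small $\epsilon$, this gives $37C_0\epsilon\le\gamma\le74C_0\epsilon$.

Build the instance with $m_0=\min\{m,\lfloor\gamma^{-2}\rfloor\}$ blocks. Repeat each block $\lfloor m/m_0\rfloor$ times, and fill the remaining positions with zero inner maps. This multiplies the objective by a number in $[\frac12,1]$ and gives the algorithm no additional information.

Divide the inner maps by $C_0$ and the outer function by $2$. By Lemma B.1, claims 1 and 2 hold, with $\xi$ and $\zeta$ uniform on $\{1,\dots,n\}$. The final objective is (7) multiplied by a constant that is at least $1/(4C_0)$.

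Suppose the algorithm makes fewer than

$$\lfloor m_0n/16\rfloor K=\Omega(\min\{m,\epsilon^{-2}\}\epsilon^{-5})$$

queries. By Lemma B.3 and averaging, there is a fixed choice of signs for which its output has $w_K(x^K)<0$ with probability at least $0.9$. Every $z$ within distance one of that output has $w_K(z^K)<3/2$. By Lemma B.2, all subgradients of the final objective at $z$ have norm at least $\gamma/(36C_0)>\epsilon$. ∎

**Remark.** The outer function can also be made nondecreasing, as in the setting of SONX. Replace the vector part $u$ of each inner map by $(u,-u)$, and replace its norm by the norm of its positive part. The objective is unchanged, and the constants change by absolute factors.

## Appendix C: Proof of Lemmas

### C.1 Proof of Lemma A.2

Write $e=\|u-g_i(x)\|$. Weak convexity of $f_i$ gives

$$f_i(g_i(z))\ge f_i(u)+\langle y,g_i(x)-u\rangle+\langle y,g_i(z)-g_i(x)\rangle-\tfrac{\rho_f}2\|g_i(z)-u\|^2.$$

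The first two terms sum to at least $f_i(g_i(x))-2C_fe$. In the smooth case they sum to at least $f_i(g_i(x))-L_fe^2/2$. Assumption 5.2 bounds the third term. For the last term, $g_i$ is $C_g$-Lipschitz by Jensen's inequality, so

$$\|g_i(z)-u\|^2\le2C_g^2\|z-x\|^2+2e^2.$$

This proves the inequality. Taking $u=g_i(x)$ and averaging over $i$ shows that $F+\frac\rho2\|\cdot\|^2$ has a supporting affine function at every point. It is therefore convex. ∎

### C.2 Proof of Lemma A.3

The samples assigned to $(i,b)$ are independent of $x_b$ and, when $b$ has a parent, of $x_{b^-}$ and $h_{i,b^-}$. Given these quantities, the average in (3) is unbiased and has variance at most $V_b/N_b\le\delta_{\ell(b)}^2$.

Hence the mean-square error at an index of level $J$ is at most $\delta_J^2$. At any other index,

$$\mathbb E\|h_{i,b}-g_i(x_b)\|^2\le\mathbb E\|h_{i,b^-}-g_i(x_{b^-})\|^2+\delta_{\ell(b)}^2.$$

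Levels increase strictly along the chain of ancestors, so (2) completes the proof. ∎

### C.3 Proof of Lemma A.4

Let $v_s=\partial g_{i_s}(x_s;\zeta_s)^\top y_s$, so that $\mathbb E\|v_s\|^2\le G^2$. By Lemma A.3 and Jensen's inequality,

$$\mathbb E\,\omega(\|h_{i,s}-g_i(x_s)\|)\le\omega(\delta)\le\eta G^2/2.$$

Fix $t\le s$ and put $q_s=x_s-\hat x_t$. The point $\hat x_t$ is $\mathcal F_s$-measurable. Expand $\|q_s-\eta v_s\|^2$, condition on $\mathcal F_s$, and apply Lemma A.2 to each block with $z=\hat x_t$. This yields

$$\mathbb E\|q_{s+1}\|^2\le\mathbb E\|q_s\|^2+2\eta\,\mathbb E\big[F(\hat x_t)-F(x_s)+\tfrac\rho2\|q_s\|^2\big]+\nu.$$

By Proposition 3.1, $\lambda q_t\in\partial F(\hat x_t)$. Thus

$$F(\hat x_t)-F(x_s)\le-\lambda\langle q_t,q_s\rangle+\tfrac\rho2\|q_s\|^2.$$

Using $2\rho\le\lambda$, we obtain

$$\mathbb E\|q_{s+1}\|^2\le(1+\eta\lambda)\mathbb E\|q_s\|^2-2\eta\lambda\,\mathbb E\langle q_t,q_s\rangle+\nu. \tag{8}$$

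Inequality (6) follows from $-2\langle q_t,q_s\rangle\le\|q_t\|^2+\|q_s\|^2$.

For $s=t$, (8) reads $\mathbb E\|x_{t+1}-\hat x_t\|^2\le(1-\eta\lambda)D_t+\nu$. Use $\hat x_t$ as a candidate in the definition of $M_\lambda(x_{t+1})$ to get

$$\mathbb EM_\lambda(x_{t+1})\le\mathbb EM_\lambda(x_t)-\tfrac{\eta\lambda^2}2D_t+\tfrac{\lambda\nu}2.$$

Sum over $t$, and use $M_\lambda(x_0)\le F(x_0)$ and $M_\lambda\ge\inf F$. This proves (5). ∎

### C.4 Proof of Lemma A.5

**Short windows.** Suppose $k\eta\rho\le1/4$, and take $\lambda=1/(2k\eta)\ge2\rho$. Iterating (6) for at most $2k$ steps gives, for $t\le s\le\min\{t+2k,T\}$,

$$\mathbb E\|x_s-\hat x_t\|^2\le e^2(2D_t+2k\nu)\le15(D_t+k\nu).$$

Any two indices $a,b$ in this range therefore satisfy

$$\mathbb E\|x_b-x_a\|^2\le60(D_t+k\nu). \tag{9}$$

For the window $[0,k]$, use (9) with $t=0$. The definition of $\hat x_0$ gives $D_0\le2\Delta/\lambda=4k\eta\Delta$.

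For a window $[lk,(l+1)k]$ with $l\ge1$, average (9) over the $k$ indices $t\in((l-1)k,lk]$. These sets of indices are disjoint for different $l$. By (5),

$$\sum_{t<T}D_t\le8k^2\eta\Delta+2kT\nu.$$

Consequently,

$$R_k\le60\Big(D_0+\frac1k\sum_{t<T}D_t+T\nu\Big)\le720k\eta\Delta+180T\nu.$$

**Long windows.** Let $k_0$ be the largest power of two with $k_0\eta\rho\le1/4$. It exists because $\eta\rho\le1/8$, and it satisfies $1/k_0<8\eta\rho$. For $k>k_0$, split each window into windows of length $k_0$. The Cauchy–Schwarz inequality gives $R_k\le(k/k_0)R_{k_0}$.

In both cases,

$$R_k\le720k\eta\Delta+180T\nu(1+8k\eta\rho).$$

Substitute $\Delta\le T\eta\epsilon^2/4$, $\nu=2\eta^2G^2$ and $\eta\rho G^2=\epsilon^2/8$. The right side is then at most $T\eta^2(360G^2+540k\epsilon^2)$. ∎

### C.5 Proof of Lemma B.1

We have $F(0)=\gamma^2$ and $F\ge-180\gamma K\ge-180$. Since $\|a\|=1$, we also have $\|g_{ij}-g_i\|\le2$.

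The function $P$ is separable across stages, and $\|\nabla P\|\le99\gamma\sqrt K\le99$. The gradient of each summand has Lipschitz constant at most

$$1+60\gamma\Big(\tfrac94\sup|\Phi''|+\tfrac1{2\gamma}\Big)=O(1).$$

For the vector part, let dots denote derivatives along a unit direction $u=(u^1,\dots,u^K)$. Then $|\dot\alpha_k|\le5\|u^k\|$. Where $\theta'(w_k-1)\ne0$, we have $\|x^k\|\ge w_k\ge1$ and hence $\|\nabla^2w_k\|\le1/2$. It follows that $|\ddot\alpha_k|=O(\|u^k\|^2)$.

The vector $a$ is obtained from the scalar $1$ by repeating the map $a\mapsto a^+=(a\cos\alpha,\sin\alpha)$ with $\alpha=\alpha_1,\dots,\alpha_{K-1}$. Since $\|a\|=1$ and $a\perp\dot a$ at each step,

$$\|\dot a^+\|^2=\cos^2\!\alpha\,\|\dot a\|^2+\dot\alpha^2,$$

$$\|\ddot a^+\|\le\cos\alpha\,\|\ddot a\|+2|\dot\alpha|\sin\alpha\,\|\dot a\|+|\ddot\alpha|+\dot\alpha^2.$$

Unroll these recursions and write $\dot\alpha=(\dot\alpha_k)_k$. The first gives $\|\dot a\|\le\|\dot\alpha\|\le5$. The second gives

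$$\|\ddot a\|\le2\|\dot\alpha\|\sum_{k<K}|\dot\alpha_k|a_{k+1}+\sum_k\big(|\ddot\alpha_k|+\dot\alpha_k^2\big)\le3\|\dot\alpha\|^2+\sum_k|\ddot\alpha_k|=O(1).$$

Each vector $c^k=\kappa\Pi(x^k)_i-s^k_{ij}e_j$ is bounded, together with its first two directional derivatives, by an absolute constant. The product rule now gives absolute bounds on the first two directional derivatives of $(a_kc^k)_k$. By polarization, the bound on the second derivative makes the Jacobian Lipschitz in operator norm. ∎

### C.6 Proof of Lemma B.2

Every $v\in\partial F(x)$ satisfies $\langle v,u\rangle\le F'(x;u)$. It therefore suffices to find a unit direction in which the slope of $F$ is at most $-\gamma/9$. We call the second term of (7) the penalty.

**Case 1: some $k$ has $w_k(x^k)\in[\gamma/8,2)$.** Move $x^k$ in the direction $\bar s^k$. The term $-60\gamma\Phi(w_k)$ has slope at most $-30\gamma$, and $H$ has slope at most $9\gamma$.

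By the Cauchy–Schwarz inequality over $i$, the slope of the penalty is at most $\gamma$ times the norm of the derivative of $\big(a_l[\Pi(x^l)-\gamma\bar s^l]\big)_l$. We have $\|\Pi(x^l)-\gamma\bar s^l\|\le3$ and $\|\dot a\|\le5$, and $\Pi$ is $5$-Lipschitz. So this slope is at most $\gamma(3\cdot5+5)=20\gamma$. The total slope is at most $-\gamma$.

**Case 2: there is no such $k$.** Let $k-1$ be the largest index with $w_{k-1}(x^{k-1})\ge2$, and take $k=1$ if there is none. By hypothesis, $k\le K$. All $l\ge k$ have $w_l(x^l)<\gamma/8$. Hence $a$ is the $k$th coordinate vector, and it remains so under small changes of $x^k$.

Write $y=x^k$ and $y^*=\gamma\bar s^k$. Locally, and up to an additive constant, $F$ as a function of $y$ equals

$$H(y)-60\gamma\Phi(w_k(y))+\frac\gamma{\sqrt m}\sum_i\|\Pi(y)_i-y_i^*\|.$$

We move in the direction $d=y^*-y$. Since $w_k(y^*)=(1-1/\sqrt2)\gamma$, we have $w_k(y^*)-w_k(y)>\gamma/6$. The Lipschitz bound on $w_k$ then gives $\|d\|\ge\gamma/9$. Concavity gives $\langle\nabla w_k(y),d\rangle>0$, so the middle term has nonpositive slope.

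Suppose first that $\|y\|\le9\gamma$. Then $\nabla H(y)=y$, and $\Pi$ is the identity on the segment from $y$ to $y^*$. Using $\|y_i^*\|=\gamma/\sqrt m$, the derivative of the other two terms along $d$ is

$$\langle y,d\rangle-\frac\gamma{\sqrt m}\sum_i\|d_i\|=-\|d\|^2+\sum_i\big(\langle y_i^*,d_i\rangle-\|y_i^*\|\|d_i\|\big)\le-\|d\|^2.$$

The slope in the unit direction $d/\|d\|$ is thus at most $-\|d\|\le-\gamma/9$.

Suppose instead that $\|y\|>9\gamma$. Then

$$\frac{\langle\nabla H(y),d\rangle}{\|d\|}\le-9\gamma\,\frac{\|y\|-\gamma}{\|y\|+\gamma}\le-7.2\gamma.$$

The penalty is $5\gamma$-Lipschitz in $y$, so the total slope is at most $-2.2\gamma$. ∎

### C.7 Proof of Lemma B.3

Fix the algorithm's internal randomness. Add dummy queries if needed, and count the output as query number $qK$. Divide the queries into $K$ consecutive phases of length $q$.

Consider a simulated oracle. In phase $k$, it answers from the formula for $g_{ij}$ with $\alpha_l$ and $\Phi(w_l)$ replaced by zero for all $l\ge k$. This makes $a_l$ identically zero for $l>k$. Its answer to $(i,j,x)$ therefore depends on the signs only through $s^1,\dots,s^{k-1}$ and the single entry $s^k_{ij}$.

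Take a query $x$ in phase $k$ of the simulated run. Condition on $s^1,\dots,s^{k-1}$ and on the fewer than $q$ entries of $s^k$ exposed earlier in this phase. Then $x$ is determined, and all remaining signs are independent and uniform.

For any $l\ge k$, the exposed entries contribute at most

$$\sqrt{q/(mn)}\,\|x^l\|\le\tfrac14\|x^l\|$$

to $\langle\bar s^l,x^l\rangle$. By Hoeffding's inequality, the other entries contribute more than $\frac14\|x^l\|$ with probability at most $e^{-mn/32}$. Outside this event, $w_l(x^l)<0$.

Take a union bound over all queries and all $l$. Since $K^2\le\sqrt n$, the total failure probability is at most

$$qK^2e^{-mn/32}\le(mn)^{3/2}e^{-mn/32}\le0.1$$

for sufficiently large $n$.

On the complementary event, every query in phase $k$ has $w_l(x^l)<0$ for all $l\ge k$. The quantities that the simulated oracle replaced by zero then vanish in a neighborhood of the query. So its values and Jacobians are correct, and the simulated and true runs coincide by induction. The output belongs to phase $K$ and hence satisfies $w_K(x^K)<0$. ∎
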